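\documentclass[reqno]{amsart}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title[Ends of critical BRW]{Ends of critical branching random walks,\\ with and without transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J10, 60J80.}
\keywords{Branching random walk, trace, ends, intersections, nonunimodular graphs.}

\begin{abstract}
We prove Benjamini's conjecture that the trace of critical branching random walk on a nonamenable vertex-transitive graph has infinitely many ends, removing the unimodularity assumption from a theorem of Hutchcroft. For every quasi-transitive walk, symmetric or not, we determine exactly when two independent branching random walks share finitely many vertices. Without transitivity, we show that the summability condition of Candellero and Roberts is optimal, and answer their open problem by constructing graphs of bounded degree on which the critical trace has one end.
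\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an infinite, locally finite graph, and let $P$ be the kernel of an irreducible random walk that moves along the edges of $G$ or stays put. Let $\mu$ be an offspring distribution with $\mu(0)=0$ and mean $m\in(1,\infty)$. The branching random walk $\mathrm{BRW}(G,\mu,P)$ starts from a single particle. In each generation, every particle is independently replaced by a $\mu$-distributed number of children, and each child makes an independent $P$-step from its parent's position. The \emph{trace} is the subgraph formed by all the vertices and edges used by particles. We denote the kernel of simple random walk by $P_G$.

The spectral radius $\rho=\rho(P)=\limsup_n P^n(v,v)^{1/n}$ decides whether the BRW is \emph{transient}, meaning that almost surely each vertex is visited finitely often. This happens exactly when $m\le1/\rho$; see \citet{BP}, \citet{GM} and \citet{BZ}. The case $m=1/\rho$ is called \emph{critical}.

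\citet{BM} asked how many ends the trace of a transient BRW has. \citet{CR} considered walks that are \emph{quasi-symmetric}, in the sense that $P^n(v,w)\le CP^n(w,v)$ for all $v,w,n$. This class includes simple random walk on graphs of bounded degree. They proved that the trace has infinitely many ends almost surely provided that
\begin{equation}\label{eq:CR}
\sum_{n\ge0}(n+1)m^nP^n(v,v)<\infty.
\end{equation}
They asked whether a quasi-symmetric critical BRW can be one-ended almost surely. They also recorded a conjecture of Benjamini: if $G$ is vertex-transitive and $\rho(P_G)<1$, then critical BRW driven by $P_G$ has infinitely many ends.

\citet{GiM} proved the conjecture for planar hyperbolic Cayley graphs. The strongest result we know of is due to \citet{H}, who proved it for all \emph{unimodular} transitive graphs and showed that no end is isolated. His proof uses the mass-transport principle and the symmetry of the walk.

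We shall need neither of these. Call $P$ \emph{quasi-transitive} if the automorphisms of $G$ that preserve $P$ have finitely many orbits on vertices, and define
\[\kappa=\kappa(P)=\limsup_{n\to\infty}\Big(\sum_xP^n(v,x)^2\Big)^{1/(2n)}.\]
Then $\kappa\ge\rho$, with equality when $P$ is quasi-symmetric (see Section \ref{sec:radii}).

\begin{theorem}\label{thm:ends}
Suppose that $P$ is quasi-transitive and $m\le1/\kappa$. Then almost surely the trace of $\mathrm{BRW}(G,\mu,P)$ has uncountably many ends, none of them isolated. In particular, Benjamini's conjecture holds for every vertex-transitive graph.
\end{theorem}

As in the earlier papers, we deduce this from a statement about intersections. Following \citet{CR}, take two independent copies of the BRW, a \emph{red} one started at $v$ and a \emph{blue} one started at $w$, and call a vertex \emph{purple} if both visit it. Write $\P_{v,w}$ for their joint law.

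\begin{theorem}\label{thm:purple}
Suppose that $P$ is quasi-transitive, and fix vertices $v$ and $w$.
\begin{enumerate}[(i)]
\item If $m\le1/\kappa$, then there is a constant $C$ such that for all $K\ge1$,
\[\P_{v,w}(\text{there are at least $K$ purple vertices})\le CK^{-1/2}.\]
\item If $m>1/\kappa$, then with positive probability there are infinitely many purple vertices.
\end{enumerate}
\end{theorem}

The exponent $1/2$ cannot be improved (Example \ref{ex:tree}). As an application to non-symmetric walks, in Section \ref{sec:product} we settle the cases of biased BRW on a product of two trees that \citet{CR} left open.

It is tempting to guess that quasi-symmetry alone gives infinitely many ends at criticality. This is false. In fact the weight $n+1$ in \eqref{eq:CR} cannot be replaced by any sequence of smaller order.

\begin{theorem}\label{thm:one}
Let $(\varepsilon_n)$ be positive numbers tending to $0$. There is a graph $G$ of bounded degree, with $\rho=\rho(P_G)=2\sqrt2/3$, and a vertex $v$ such that
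\[\sum_{n\ge0}\varepsilon_n(n+1)\rho^{-n}P_G^n(v,v)<\infty,\]
but for every $\mu$ with mean $1/\rho$ and finite variance, the trace of $\mathrm{BRW}(G,\mu,P_G)$ has one end almost surely.
\end{theorem}

\section{Preliminaries}

We write $N(n)$ for the set of particles in generation $n$, and $Z(u)$ and $|u|$ for the position and generation of a particle $u$. A particle counts as its own descendant. Our assumptions on $\mu$ ensure that $|N(n)|\to\infty$ almost surely. Unless stated otherwise, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $\ell^2$ with counting measure. Positive constants $c,C$ may change from line to line, and $\asymp$ denotes equality up to such constant factors. The $3$-regular tree is denoted by $T_3$.

\subsection{Two spectral radii}\label{sec:radii}

We have $\kappa=\limsup_n\|P^n(v,\cdot)\|^{1/n}$. By irreducibility and the inequality
\begin{equation}\label{eq:irr}
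P^{n+k}(w,x)\ge P^k(w,v)P^n(v,x),
\end{equation}
this is the same for all $v$. Since $\|P^n(v,\cdot)\|\ge P^n(v,v)$, we have $\kappa\ge\rho$. In particular the BRW is transient when $m\le1/\kappa$. If $P$ is quasi-symmetric, then $\|P^n(v,\cdot)\|^2\le CP^{2n}(v,v)$, so $\kappa=\rho$.

We will also use the following result of \citet{GM}: if $P$ is quasi-transitive and $m>1/\rho$, then almost surely every vertex is visited infinitely often.

\subsection{Ends and purple vertices}

An end of a connected, locally finite graph is a choice, for each finite vertex set $D$, of an infinite component of the complement of $D$, such that the chosen components decrease as $D$ increases. The end is \emph{isolated} if one of its components is chosen by no other end. The next lemma is essentially contained in \citet{CR} and \citet{H}.

\begin{lemma}\label{lem:ends}
Suppose that the BRW is transient.
\begin{enumerate}[(i)]
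\item If for all $v,w$ there are $\P_{v,w}$-almost surely finitely many purple vertices, then almost surely the trace has uncountably many ends, none isolated.
\item If for all $v,w$ there is $\P_{v,w}$-almost surely at least one purple vertex, then almost surely the trace has one end.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_u$ be the trace of the BRW formed by the descendants of $u$. It is connected, and by transience it is infinite. Fix a finite set $D$. For large $n$ the graphs $R_u$, $u\in N(n)$, all avoid $D$, and they cover all but finitely many vertices of the trace. So after $D$ is removed from the trace, each infinite component contains some $R_u$ with $u\in N(n)$. In case (ii) these graphs intersect pairwise, and there is only one infinite component.

In case (i), take an infinite component and some $R_u$ inside it. Choose $n'$ such that $u$ has two descendants $u_1,u_2\in N(n')$. Enlarge $D$ to a finite set $D'$ by adding the vertices visited up to time $n'$, and those lying in two of the graphs $R_{u'}$, $u'\in N(n')$. Outside $D'$ these graphs are disjoint and contain every edge of the trace. Hence $R_{u_1}\setminus D'$ and $R_{u_2}\setminus D'$ contain distinct infinite components of the trace minus $D'$. Thus every infinite component can be split in two, which proves (i).
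\end{proof}

\subsection{First and second moments}

For $0<s\le1$, set
\[g_s(v,x)=\sum_{n\ge0}(sm)^nP^n(v,x),\qquad \xi_s(x)=\sum_us^{|u|}\ind_{\{Z(u)=x\}}.\]
If we start with particles at $v_1,\dots,v_k$, then $\Gamma_s(x):=\E[\xi_s(x)]=\sum_ig_s(v_i,x)$. If $\mu$ has finite variance, then
\begin{equation}\label{eq:two}
\E[\xi_s(x)\xi_s(y)]\le\Gamma_s(x)\Gamma_s(y)+C\sum_z\Gamma_s(z)g_s(z,x)g_s(z,y),
\end{equation}
where $C$ depends only on $\mu$. Indeed, the first term bounds the contribution from pairs of particles with no common ancestor. The second comes from summing over the most recent common ancestor $u$, with position $z$, and using $s^{2|u|}\le s^{|u|}$.

\section{Counting forks, and proofs of Theorems \ref{thm:ends} and \ref{thm:purple}}

When $m=1/\kappa$ the expected number of purple vertices may be infinite. We borrow two ideas from \citet{H}: to approximate by processes of smaller mean, and to view the intersections as a subset of the red family tree. He then applies mass transport and a version of the Benjamini--Schramm Magic Lemma. We instead compare two first moments, in the spirit of the trifurcation count of \citet{BK}.

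Let $f_K(v,w)$ be the $\P_{v,w}$-probability that at least $K$ red particles, over all generations, are located at vertices visited by the blue process.

\begin{proposition}\label{prop:fork}
If $P$ is quasi-transitive and $m\le1/\kappa$, then for all $v,w$ there is a constant $C$ such that $f_K(v,w)\le CK^{-1/2}$ for all $K\ge1$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:ends} and \ref{thm:purple}(i) (assuming Proposition \ref{prop:fork})]
Distinct purple vertices carry distinct red particles, so Theorem \ref{thm:purple}(i) is immediate. Letting $K\to\infty$ and applying Lemma \ref{lem:ends}(i) gives Theorem \ref{thm:ends}.
\end{proof}

Given a set $\mathcal I$ of vertices in a rooted tree, call a vertex \emph{heavy} if at least $K$ of its descendants lie in $\mathcal I$. Call it a \emph{fork} if it has at least two heavy children.

\begin{lemma}\label{lem:fork}
If $\mathcal I$ is finite, then there are at most $|\mathcal I|/K$ forks.
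\end{lemma}

\begin{proof}
The heavy vertices, if there are any, form a finite rooted subtree, which has more leaves than forks. These leaves have disjoint sets of descendants in the original tree, each containing at least $K$ elements of $\mathcal I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fork}]
Give every non-initial particle an independent uniform label in $(0,1)$. The \emph{$s$-thinned} process is obtained by deleting all particles with label greater than $s$, along with their descendants. It is a branching random walk with mean $sm$, which may die out. For $s<1$,
\begin{equation}\label{eq:l2}
\|g_s(x,\cdot)\|\le\sum_n(sm)^n\|P^n(x,\cdot)\|<\infty,
\end{equation}
because $sm\kappa<1$.

Fix $K$. For a vertex set $D$, run an $s$-thinned process from $x$, and let $\psi_s(x,D)$ be the probability that its initial particle is a fork with respect to the set of particles located in $D$. This is increasing in $D$. Let $\mathcal B_s^x$ be the set of vertices visited by an $s$-thinned blue process started at $x$, and put
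\[\alpha_s(x)=\E[\psi_s(x,\mathcal B_s^x)].\]

Now take $s<1$ and start independent $s$-thinned red and blue processes at a vertex $o$. Let $\mathcal I$ be the set of red particles located in $\mathcal B=\mathcal B_s^o$. By \eqref{eq:l2},
\[1\le\E|\mathcal I|=\sum_xg_s(o,x)\P(x\in\mathcal B)\le\|g_s(o,\cdot)\|^2<\infty.\]
On the event $\{x\in\mathcal B\}$, the descendants of the first blue particle to reach $x$ (with ties broken in a fixed order) form a fresh $s$-thinned process, whose range lies in $\mathcal B$. Since $\psi_s(x,\cdot)$ is increasing,
\[\E[\psi_s(x,\mathcal B)]\ge\P(x\in\mathcal B)\,\alpha_s(x).\]
Condition on $\mathcal B$ and apply the branching property at each red particle. With Lemma \ref{lem:fork}, this gives
\[\frac{\E|\mathcal I|}K\ge\E[\#\text{forks}]=\sum_xg_s(o,x)\E[\psi_s(x,\mathcal B)]\ge\E|\mathcal I|\,\inf_x\alpha_s(x).\]
Hence $\inf_x\alpha_s(x)\le1/K$ for every $s<1$.

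Let $V_0$ be a finite set of orbit representatives. The function $\alpha_s$ is constant on orbits, so the infimum is a minimum over $V_0$. When the event defining $\alpha_1(x)$ occurs, it is witnessed by finitely many particles, so $\alpha_s(x)\uparrow\alpha_1(x)$ as $s\uparrow1$. Therefore
\begin{equation}\label{eq:alpha}
\min_{x\in V_0}\alpha_1(x)\le1/K.
\end{equation}

The initial red particle has two or more children with probability $1-\mu(1)>0$. Given this event and the blue process, the families of its first two children are independent and identically distributed. By Jensen's inequality,
\[\alpha_1(x)\ge(1-\mu(1))\Big(\sum_yP(x,y)f_K(y,x)\Big)^2.\]
Finally, choose $a,b\ge1$ with $P^a(x,v)P^b(x,w)>0$. Following one line of descent of each colour shows that
\[\sum_yP(x,y)f_K(y,x)\ge P^a(x,v)P^b(x,w)f_K(v,w).\]
Thus $\alpha_1(x)\ge cf_K(v,w)^2$ for all $x\in V_0$, with $c$ independent of $K$. Combining this with \eqref{eq:alpha} completes the proof.
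\end{proof}

The converse is a second moment argument, which we state in a form that we can use again later.

\begin{lemma}\label{lem:collide}
Let a group act transitively on a countable set $U$. Consider a branching process on $U$ whose reproduction law is invariant under this action, and in which the children of a particle at $x$ lie in a finite set determined by $x$. Let $a(x,y)$ be the mean number of these children at $y$. If $\sigma=\sum_ya(x,y)^2>1$, then with positive probability two independent copies started at the same point occupy a common point in every generation.
\end{lemma}

\begin{proof}
By discarding all broods larger than some large constant, we may assume that brood sizes are bounded, while keeping $\sigma>1$. By transitivity, the non-zero values of $a$ are bounded away from $0$.

For a path $\gamma=(\gamma_0,\dots,\gamma_j)$ from the starting point, let $a(\gamma)=\prod_{i<j}a(\gamma_i,\gamma_{i+1})$ and $\gamma|_i=(\gamma_0,\dots,\gamma_i)$. We consider only paths with $a(\gamma)>0$. Let $\zeta(\gamma)$ and $\zeta'(\gamma)$ count the particles of generation $j$ in the two copies whose ancestral path is $\gamma$. Then $Y_j=\sum_\gamma\zeta(\gamma)\zeta'(\gamma)$ has mean $\sigma^j$. Splitting according to the generation of the most recent common ancestor,
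\[\E[\zeta(\gamma)\zeta(\tilde\gamma)]\le C\sum_{i=0}^j\ind_{\{\gamma|_i=\tilde\gamma|_i\}}\frac{a(\gamma)a(\tilde\gamma)}{a(\gamma|_i)}.\]
As a function of $(\gamma,\tilde\gamma)$, the left side has squared $\ell^2$ norm $\E[Y_j^2]$, and the $i$th summand has squared norm $\sigma^i\sigma^{2(j-i)}$. Hence $\E[Y_j^2]^{1/2}\le C\sigma^j\sum_{i\ge0}\sigma^{-i/2}$, and so $\inf_j\P(Y_j>0)>0$. The events $\{Y_j>0\}$ decrease in $j$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:purple}(ii)]
Since $m\kappa>1$, there is an orbit $U$ for which the sequence $m^{2n}\sum_{x\in U}P^n(v,x)^2$ is unbounded. By \eqref{eq:irr} there are $o\in U$ and $n\ge1$ with $m^{2n}\sum_{x\in U}P^n(o,x)^2>1$. Observe the BRW at multiples of $n$, each time discarding the particles outside $U$. Lemma \ref{lem:collide} shows that, with positive $\P_{o,o}$-probability, red and blue share a vertex at infinitely many times.

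If these meetings use only finitely many vertices, then some vertex is visited infinitely often by both colours. By L\'evy's zero-one law, every vertex is then purple almost surely. In either case there are infinitely many purple vertices. Processes started at $v$ and $w$ both reach $o$ with positive probability, so the same holds under $\P_{v,w}$.
\end{proof}

\begin{example}\label{ex:tree}
The bound in Theorem \ref{thm:purple}(i) is attained, up to a constant, by critical simple BRW on $T_3$ when $v=w=o$ and $\mu$ has finite variance. Here $g_1(x,y)=4\cdot2^{-d(x,y)/2}$; see \citet[Section 1]{W}. Let $e(x,y)$ be the number of edges in the tripod spanned by $o,x,y$. Suppose that $z$ is at distance $k$ from the tripod, and that its nearest point there is at distance $j$ from the centre. Then $d(z,o)+d(z,x)+d(z,y)=e(x,y)+j+3k$, and there are at most $C2^k$ such $z$. So \eqref{eq:two} gives $\E[\xi_1(x)\xi_1(y)]\le C2^{-e(x,y)/2}$. By the second moment method and Markov's inequality respectively,
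\[\P(x\text{ is purple})\ge c2^{-d(o,x)},\qquad\P(x,y\text{ are purple})\le C2^{-e(x,y)}.\]
The number $Y_n$ of purple vertices within distance $n$ of $o$ therefore satisfies $\E[Y_n]\ge cn$ and $\E[Y_n^2]\le Cn^3$. Theorem \ref{thm:purple}(i) gives $\E[Y_n;Y_n\le\delta n^2]\le C\sqrt\delta\,n$. For a small fixed $\delta$, Cauchy--Schwarz now yields $\P(Y_n>\delta n^2)\ge c/n$, as claimed.
\end{example}

\section{\texorpdfstring{$T_3\times T_3$}{T3 x T3} and biased random walk}\label{sec:product}

Fix an end of $T_3$ and a vertex $o$. Let $\eta$ be the height function with $\eta(o)=0$ that decreases by one with each step towards the end. For $0<p<1$, let $P_p$ step down with probability $p$, and to each of the two higher neighbours with probability $(1-p)/2$. Thus $P_{1/3}$ is simple random walk. On the Cartesian product $T_3\times T_3$, let $\tilde P_p$ move either the first coordinate by $P_p$ or the second by $P_{1/3}$, each with probability $1/2$.

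\citet{CR} found that the critical trace has infinitely many ends for $p\in\{1/3,1/2\}$ and one end for $p>1/2$. We can now treat every $p$.

\begin{proposition}\label{prop:product}
Almost surely, the trace of critical BRW driven by $\tilde P_p$ has infinitely many ends if $1/3\le p\le1/2$, and one end otherwise.
\end{proposition}

\begin{proof}
The kernel $\tilde P_p$ is invariant under a transitive group. Put $\rho_p=2\sqrt{p(1-p)}$ and $t=\sqrt{(1-p)/(2p)}$. Comparing the weights of paths gives
\[P_p^n(o,x)=(\rho_p/\rho_{1/3})^n\,t^{\eta(x)}P_{1/3}^n(o,x),\]
so $\rho(P_p)=\rho_p$. Also
\begin{equation}\label{eq:binom}
\tilde P_p^n((o,o),(x,y))=\sum_{k=0}^n\binom nk2^{-n}P_p^k(o,x)P_{1/3}^{n-k}(o,y),
\end{equation}
so the critical mean is given by $1/m=(\rho_p+\rho_{1/3})/2$.

Suppose first that $1/3\le p\le1/2$, so that $1/2\le t^2\le1$. A geodesic from $o$ consists of $a$ steps down followed by $b$ steps up, for some $a,b\ge0$. Hence
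\[\sum_{x:\,d(o,x)=r}t^{2\eta(x)}\le\sum_{a+b=r}(t^{-2})^a(2t^2)^b\le(r+1)2^r.\]
The function $P_{1/3}^n(o,\cdot)$ is constant on this sphere, which has at least $2^r$ vertices. Since $\|P_{1/3}^n(o,\cdot)\|\le\rho_{1/3}^n$, we get $\|P_p^n(o,\cdot)\|\le\sqrt{n+1}\,\rho_p^n$. By \eqref{eq:binom} we have $\kappa(\tilde P_p)\le1/m$, and Theorem \ref{thm:ends} applies.

For the other values of $p$, we claim that
\begin{equation}\label{eq:lambda}
\|P_p^k(o,\cdot)\|\ge c\lambda^k/(k+1)\quad\text{for some }\lambda>\rho_p.
\end{equation}
Let $\eta_k$ be the height of the $P_p$-walk at time $k$. If $p>1/2$, then by time reversal $\eta_k=\min_{j\le k}\eta_j$ with probability bounded away from $0$. On this event the walk is at one of the first $k+1$ vertices of the downward ray from $o$, so we may take $\lambda=1$. If $p<1/3$, note that a walk whose height stays non-negative and finishes at $b$ is at one of $2^b$ vertices. Applying Cauchy--Schwarz for each $b$ gives
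\[(k+1)\|P_p^k(o,\cdot)\|\ge\E\Big[2^{-\eta_k/2};\min_{j\le k}\eta_j\ge0\Big]=\lambda^k\,\hat\P\Big(\min_{j\le k}\eta_j\ge0\Big).\]
Here $\lambda=(1+p)/\sqrt2>\rho_p$, and under $\hat\P$ the height steps up with probability $(1-p)/(1+p)>1/2$. This proves \eqref{eq:lambda}.

The norm of a sum of $n+1$ non-negative functions is at least the average of their norms. So by \eqref{eq:binom} and \eqref{eq:lambda}, $\|\tilde P_p^n((o,o),(\cdot,o))\|$ has exponential rate at least $(\lambda+\rho_{1/3})/2>1/m$ along even $n$. Fix $n$ for which this norm exceeds $m^{-n}$.

Start red at $(o,y)$ and blue at $(o,y')$. At multiples of $n$, keep only the red particles in $T_3\times\{y\}$ and the blue particles in $T_3\times\{y'\}$. Their first coordinates form two independent copies of a process to which Lemma \ref{lem:collide} applies, and whose law does not depend on $y$ or $y'$. So with probability at least some $\delta>0$, not depending on $y,y'$, there are infinitely many times at which red occupies $(x,y)$ and blue occupies $(x,y')$ for some $x$. At each such time, the conditional probability that a purple vertex exists is at least $6^{-d(y,y')}$. By L\'evy's zero-one law,
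\[\P_{(o,y),(o,y')}(\text{there is a purple vertex})\ge\delta\quad\text{for all }y,y'.\]

Now start red and blue anywhere. Their projections to the first coordinate are BRWs whose kernel has spectral radius $(\rho_p+1)/2>1/m$. Thus both colours visit $\{o\}\times T_3$ in infinitely many generations, almost surely. Reveal each process up to the $k$th such generation. For every $k$, the conditional probability that a purple vertex exists is at least $\delta$. By L\'evy's law again, one exists almost surely, and Lemma \ref{lem:ends}(ii) finishes the proof.
\end{proof}

\section{One-ended simple branching random walks, and some open problems}

Critical BRW on $T_3$ visits about $2^{r/2}$ of the roughly $2^r$ vertices at distance $r$ from its starting point. Two independent \emph{uniform} sets of this size would meet with probability bounded away from zero. We therefore build a graph that has the radial behaviour of $T_3$, but on which the walk forgets its position within a sphere.

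For $r\ge0$ let $I_r=\{r,r+1,\dots,2r\}$ and $L_r=\{-1,1\}^{I_r}$. Let $H$ be the graph on $\bigcup_rL_r$ in which $x\in L_r$ is joined to $y\in L_{r+1}$ if they agree on $I_r\cap I_{r+1}$. We call $|x|=r$ the \emph{level} of $x\in L_r$. Each vertex has four neighbours one level up and, outside $L_0$, two neighbours one level down. The graph is connected, since $L_0$ and $L_1$ are completely joined. The level of simple random walk on $H$ is a Markov chain with kernel
\[\bar P(0,1)=1,\qquad\bar P(r,r+1)=2/3,\quad\bar P(r,r-1)=1/3\quad(r\ge1),\]
which is also the kernel of the distance from the root on $T_3$.

We use a second factor to adjust the return probabilities. Let $F$ be an infinite tree with degrees at most $3$ and root $o$. Write $|i|=d(o,i)$ and $Q=P_F$, and assume that
\begin{equation}\label{eq:F}
b_s:=\sum_{n\ge0}(n+1)^{-1/2}s^nQ^n(o,o)\to\infty\quad\text{as }s\uparrow1.
\end{equation}
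For example, $F=\Z$ will do. Let $G$ have as vertices the pairs $(x,i)\in V(H)\times V(F)$ with $|x|+|i|$ even, and join $(x,i)$ to $(y,j)$ when both $x\sim y$ and $i\sim j$. Then $G$ is connected, its degrees are at most $18$, and
\[P_G^n((x,i),(y,j))=P_H^n(x,y)Q^n(i,j).\]
In the arguments below, $\rho=2\sqrt2/3$, and $\mu$ has mean $m=1/\rho$ and finite variance. The constants $c,C$ depend only on $F$ and $\mu$.

\begin{proposition}\label{prop:one}
If $v=(x,o)$ with $x\in L_0$, then
\begin{equation}\label{eq:return}
P_G^n(v,v)\asymp\rho^n(n+1)^{-3/2}Q^n(o,o).
\end{equation}
Moreover, red and blue copies of $\mathrm{BRW}(G,\mu,P_G)$ started at any two vertices produce a purple vertex almost surely.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:one} (assuming Proposition \ref{prop:one})]
By Lemma \ref{lem:thin} in the appendix, we can choose $F$ satisfying \eqref{eq:F} such that $\sum_n\varepsilon_n(n+1)^{-1/2}Q^n(o,o)<\infty$. Condition \eqref{eq:F} forces $\rho(Q)=1$. So \eqref{eq:return} shows that $\rho(P_G)=\rho$ and that the series in the theorem converges. The BRW is critical, hence transient, and Lemma \ref{lem:ends}(ii) shows that its trace has one end.
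\end{proof}

\subsection{Random walk estimates}

Let $h(r)=(1+r/3)2^{-r/2}$, which satisfies $\bar Ph=\rho h$. We use the spherical Plancherel formula for $T_3$ (see \citealp[Chapter II]{FN}):
\[\bar P^n(a,b)=\pi_b\,\rho^n\int_0^\pi\cos^n\theta\;\varphi_\theta(a)\varphi_\theta(b)\,\frac{12\sin^2\theta}{\pi(9-8\cos^2\theta)}\,d\theta,\]
where $\pi_0=1$, $\pi_b=3\cdot2^{b-1}$ for $b\ge1$, and $\varphi_\theta(a)=2^{-a/2}(\cos a\theta+\frac13\cot\theta\sin a\theta)$. Note that $|\varphi_\theta(a)|\le\varphi_0(a)=h(a)$ and $\varphi_{\pi-\theta}(a)=(-1)^a\varphi_\theta(a)$. Define
\[k_n(a,b)=\rho^{-n}\bar P^n(a,b)/|L_b|.\]
Since $\pi_b\asymp|L_b|$, Laplace's method gives
\begin{equation}\label{eq:k}
k_n(a,b)\le C\frac{h(a)h(b)}{(n+1)^{3/2}},\qquad\liminf_{\substack{n\to\infty\\n+a+b\text{ even}}}n^{3/2}k_n(a,b)\ge ch(a)h(b).
\end{equation}

For $1/2\le s<1$ and vertices $z=(x,i)$ and $z'=(y,j)$ of $G$, put
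\begin{align*}
B_s(z,z')&=\sum_n(n+1)(sm)^nP_G^n(z,z'),\\
B_s^0(z,z')&=\sum_n(n+1)s^nk_n(|x|,|y|)Q^n(i,j),
\end{align*}
and $B_s^1=B_s-B_s^0$. By reversibility and the bound on degrees,
\begin{equation}\label{eq:bubble}
\langle g_s(z,\cdot),g_s(z',\cdot)\rangle\asymp B_s(z,z').
\end{equation}
Write $h(z)=h(|x|)$ and $\ell(z)=\log(2+|i|)$. Part (iii) of the next lemma is where $H$ differs from $T_3$: only the radial part of $B_s$ diverges as $s\uparrow1$.

\begin{lemma}\label{lem:est}
The estimate \eqref{eq:return} holds, and for all vertices $z,z'$ of $G$:
\begin{enumerate}[(i)]
\item $0\le B_s^0(z,z')\le Ch(z)h(z')(b_s+\ell(z)+\ell(z'))$;
\item $\liminf_{s\uparrow1}B_s^0(z,z')/b_s\ge ch(z)h(z')$;
\item $\|B_s^1(z,\cdot)\|\le C$ and $\|B_s^1(\cdot,z)\|\le C$;
\item $\sum_wm^nP_G^n(z,w)h(w)^2\le Ch(z)(n+1)^{-3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from \eqref{eq:F}, \eqref{eq:k} and Lemma \ref{lem:beta} in the appendix. For (ii), note that $Q^n(i,j)>0$ forces $n+|x|+|y|$ to be even, and that any finite number of terms contributes $o(b_s)$. Part (iv) follows from \eqref{eq:k}, because $\sum_b|L_b|h(b)^3<\infty$.

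For (iii) we decompose $P_H$ into walks on intervals, much as one does on lamplighter groups and Diestel--Leader graphs (see \citealp{BW}). In this proof, $\ell^2$ spaces are weighted by degree. This makes $A=\rho^{-1}P_H$ and $Q$ self-adjoint, and changes norms only by bounded factors.

For a finite set $S\subset\N_0=\{0,1,\dots\}$, let $J_S=\{r:S\subset I_r\}$, which is an interval, and let $\chi_S(x)=\prod_{k\in S}x_k$ for $|x|\in J_S$. Let $\mathcal H_S\subset\ell^2(H)$ consist of the functions that have the form $f(|x|)\chi_S(x)$ on levels in $J_S$ and vanish elsewhere. The $\chi_S$ with $S\subset I_r$ form an orthogonal basis of functions on $L_r$, so $\ell^2(H)=\bigoplus_S\mathcal H_S$.

Suppose that $x\in L_r$, and that $r'=r\pm1$ belongs to $J_S$. The average of $\chi_S$ over the neighbours of $x$ in $L_{r'}$ is $\chi_S(x)$ if $r\in J_S$, and $0$ otherwise. Thus $P_H$ preserves $\mathcal H_S$, and acts on $f$ as the restriction of $\bar P$ to $J_S$. In particular $B_s^0$ and $B_s^1$ are the kernels, restricted to $G$, of the parts of $(1-sA\otimes Q)^{-2}$ on $\mathcal H_\emptyset\otimes\ell^2(F)$ and on its orthogonal complement.

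If $S$ and $J_S$ are non-empty, then $J_S=\{a,\dots,b\}$ is finite, and either equals $\{0\}$ or does not contain $0$. So on $\mathcal H_S$, the operator $A$ is unitarily equivalent to half the adjacency matrix of a path with $b-a+1$ vertices. Its norm is $\cos(\pi/(b-a+2))$. Since $Q$ is a contraction, $(1-sA\otimes Q)^{-2}$ has norm at most $C(b-a+2)^4$ on $\mathcal H_S\otimes\ell^2(F)$.

At most $2^{2a-b+1}$ sets $S$ have $J_S=\{a,\dots,b\}$, since each is contained in $I_a\cap I_b$. If $z$ has level $r$, then the projection of $\ind_z$ to $\mathcal H_S\otimes\ell^2(F)$ has squared norm $2^{-r-1}\deg(z)$ when $r\in J_S$, and vanishes otherwise. Therefore
\[\|B_s^1(\cdot,z)\|^2\le C\sum_{a\le r\le b}2^{-2(r-a)-(b-r)}(b-a+2)^8\le C,\]
uniformly in $r$. The other half of (iii) follows by self-adjointness.

Finally, if $x\in L_0$ then $\ind_x\in\mathcal H_\emptyset\oplus\mathcal H_{\{0\}}$, and $A$ vanishes on $\mathcal H_{\{0\}}$. So $A^n(x,x)=k_n(0,0)$ for $n\ge1$. Now \eqref{eq:k} gives \eqref{eq:return}, both sides of which vanish for odd $n$.
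\end{proof}

\subsection{Finding a purple vertex}

The \emph{weight} of a finite collection of particles is the sum of $h$ over their positions.

\begin{lemma}\label{lem:second}
Start the red and blue processes from finite collections of particles, of weights $W>0$ and $W'>0$. Then
\[\P(\text{there is a purple vertex})\ge c\,\frac W{1+W}\cdot\frac{W'}{1+W'}.\]
\end{lemma}

\begin{proof}
We mark blue quantities with primes. Let $Y_s=\langle\xi_s,\xi_s'\rangle$, which is positive only if there is a purple vertex. By \eqref{eq:F}, \eqref{eq:bubble} and Lemma \ref{lem:est}(i)--(iii),
\begin{equation}\label{eq:first}
\liminf_{s\uparrow1}\frac{\E[Y_s]}{b_s}\ge cWW',\qquad\limsup_{s\uparrow1}\frac{\|\Gamma_s\|^2}{b_s}\le CW^2.
\end{equation}
Let $M_s(w,w')=\E[\xi_s(w)\xi_s(w')]$, a function on pairs of vertices. Then $\E[Y_s^2]=\langle M_s,M_s'\rangle\le\|M_s\|\,\|M_s'\|$. By \eqref{eq:two} and \eqref{eq:bubble},
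\[\|M_s\|\le\|\Gamma_s\|^2+C\Big(\sum_{z,z'}\Gamma_s(z)\Gamma_s(z')B_s(z,z')^2\Big)^{1/2}.\]
We treat the two parts of $B_s$ separately. Using $2\Gamma_s(z)\Gamma_s(z')\le\Gamma_s(z)^2+\Gamma_s(z')^2$ and Lemma \ref{lem:est}(iii),
\[\sum_{z,z'}\Gamma_s(z)\Gamma_s(z')B_s^1(z,z')^2\le C\|\Gamma_s\|^2=o(b_s^2).\]
By Lemma \ref{lem:est}(i),
\[\Big(\sum_{z,z'}\Gamma_s(z)\Gamma_s(z')B_s^0(z,z')^2\Big)^{1/2}\le Cb_s\sum_z\Gamma_1(z)h(z)^2\Big(1+\frac{\ell(z)}{b_s}\Big)^2.\]
Lemma \ref{lem:est}(iv) gives $\sum_z\Gamma_1(z)h(z)^2\le CW$. It also gives $\sum_z\Gamma_1(z)h(z)^2\ell(z)^2<\infty$, because $\ell=O(\log n)$ within $n$ steps of the initial particles. Altogether,
\[\limsup_{s\uparrow1}\|M_s\|/b_s\le C(W^2+W),\]
and likewise for blue. Insert these bounds and \eqref{eq:first} into $\P(Y_s>0)\ge\E[Y_s]^2/\E[Y_s^2]$, and let $s\uparrow1$.
\end{proof}

Let $W_n$ be the weight of generation $n$. This is a variant of the derivative martingale of one-dimensional BRW (see \citealp{BiK}).

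\begin{lemma}\label{lem:W}
From any starting vertex, $W_n$ converges almost surely to a strictly positive limit $W_\infty$.
\end{lemma}

\begin{proof}
Only the levels of the particles matter, so we write $\P_a$ for the law started from level $a$. Since $m\bar Ph=h$, the sequence $W_n$ is a martingale. The values of $h$ at adjacent levels are comparable and $\mu$ has finite variance, so by Lemma \ref{lem:est}(iv),
\[\sum_n\E[(W_{n+1}-W_n)^2]\le C\,\E\Big[\sum_uh(Z(u))^2\Big]<\infty.\]
Thus $W_n$ converges almost surely and in $L^2$, and $\P_a(W_\infty>0)>0$ for each $a$. The same bound shows that only finitely many particles visit level $0$. For every $n$, the limit $W_\infty$ is the sum of the corresponding limits for the families of the particles in $N(n)$. Hence there is a level $a\ge1$ such that
\[\theta:=\P_a(W_\infty>0\text{ and level $0$ is never visited})>0.\]

Away from $0$, the kernel $\bar P$ is translation invariant. So for $j\ge0$ we can couple the processes started from $a$ and $a+j$ so that, on the event above, the second is a translate of the first. As $h(r+j)\ge2^{-j/2}h(r)$ for all $r$, we get $\P_{a+j}(W_\infty>0)\ge\theta$. It follows that $\delta=\inf_r\P_r(W_\infty>0)>0$. From any starting point, we conclude that $\P(W_\infty=0)\le\E[(1-\delta)^{|N(n)|}]\to0$.
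\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
We proved \eqref{eq:return} in Lemma \ref{lem:est}. Let $\mathcal F_n$ be generated by both processes up to time $n$. By Lemma \ref{lem:second},
\[\P(\text{there is a purple vertex}\mid\mathcal F_n)\ge c\,\frac{W_n}{1+W_n}\cdot\frac{W_n'}{1+W_n'}.\]
The right side has an almost surely positive limit by Lemma \ref{lem:W}. The left side converges to the indicator that there is a purple vertex, which must therefore equal $1$ almost surely.
\end{proof}

Taking $F=\Z$ gives a one-ended example with $\rho^{-n}P_G^n(v,v)\asymp n^{-2}$ for even $n$. The same decay holds on $T_3\times\Z$, where the critical trace has infinitely many ends. We finish with two questions that our results do not answer.

\medskip
\noindent\textbf{Open problem.} Is there a \emph{planar} graph of bounded degree, with $\rho(P_G)<1$, on which critical simple BRW has a one-ended trace almost surely?

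\medskip
\noindent\textbf{Open problem.} Suppose that $G$ has one end, $P$ is quasi-transitive, and $1/\kappa<m\le1/\rho$. When does the trace have one end?

\section{Appendix on random walks on thin trees}

Here $F$ is an infinite tree with degrees at most $3$ and root $o$, and $Q=P_F$. Inner products are weighted by degree, so that
\[\mathcal E(f):=\langle f,(1-Q)f\rangle=\sum_{\{i,j\}\in E(F)}(f(i)-f(j))^2.\]
We use the standard bound $\sup_{i,j}Q^n(i,j)\le C(n+1)^{-1/2}$, which holds on every infinite connected graph of bounded degree (see \citealp[Section 14]{W}).

\begin{lemma}\label{lem:beta}
Let $\beta_s(i,j)=\sum_n(n+1)^{-1/2}s^nQ^n(i,j)$ and $d=|i|+|j|$. Uniformly in $i$, $j$ and $s\in[1/2,1)$,
\[c\beta_s(o,o)-C\log(2+d)\le\beta_s(i,j)\le C\beta_s(o,o)+C\log(2+d).\]
\end{lemma}

\begin{proof}
Let $q_n(i,j)=(Q^n(i,j)+Q^{n+1}(i,j))/\deg(j)$, which is symmetric in $i$ and $j$. If $\nu_i$ is the spectral measure of $Q$ at $\ind_i/\deg(i)$, then
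\[\mathcal E(q_n(i,\cdot))=\int(1-\lambda)(1+\lambda)^2\lambda^{2n}\,d\nu_i\le\frac C{n+1}\int\lambda^{2\lfloor n/2\rfloor}\,d\nu_i\le\frac C{(n+1)^{3/2}}.\]
So moving either argument across an edge changes $q_n$ by at most $C(n+1)^{-3/4}$. Hence
\[|q_n(i,j)-q_n(o,o)|\le C\min\{(n+1)^{-1/2},\,d(n+1)^{-3/4}\}.\]
Splitting the sum at $n=d^4$, we find that $\sum_n(n+1)^{-1/2}|q_n(i,j)-q_n(o,o)|\le C\log(2+d)$. It remains to observe that $\sum_n(n+1)^{-1/2}s^nq_n(i,j)\asymp\beta_s(i,j)$ for $s\ge1/2$.
\end{proof}

\begin{lemma}\label{lem:thin}
For any positive sequence $\varepsilon_n\to0$, the tree $F$ can be chosen so that
\[\sum_n(n+1)^{-1/2}Q^n(o,o)=\infty\quad\text{and}\quad\sum_n\varepsilon_n(n+1)^{-1/2}Q^n(o,o)<\infty.\]
\end{lemma}

\begin{proof}
Let $\delta_k=\sup_{n\ge16^k}\varepsilon_n$. We first build a sequence with $w_0=1$ and $w_{k+1}\in\{w_k,2w_k\}$ such that
\[\sum_k1/w_k=\infty,\qquad\sum_k\delta_k/w_k<\infty.\]
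At stage $j=1,2,\dots$, keep doubling until the index $k$ satisfies $\delta_k\le2^{-j}$, and then repeat the current value $w$ a further $w$ times. These repetitions contribute $1$ to the first sum and at most $2^{-j}$ to the second. The terms obtained by doubling are distinct powers of $2$, so their total contribution is finite.

Let $F$ be the spherically symmetric tree with $n_r=w_k$ vertices at each distance $r\in[4^k,4^{k+1})$ from $o$. Fix $k\ge1$ and put $R=4^k$. Since $w_l\ge2^{l-k}w_k$ for $l\le k$, we have $\sum_{r=1}^R1/n_r\le6R/w_k$. By Cauchy--Schwarz, $\sum_{r=1}^Rn_r\ge Rw_k/6$.

Set $\tau=1-R^{-2}$ and $\gamma_k=\sum_n\tau^nQ^n(o,o)$. As $\deg(o)=1$, the variational formula for the resolvent reads
\[1/\gamma_k=\min\{\tau\mathcal E(f)+R^{-2}\langle f,f\rangle:f(o)=1\},\]
and the minimiser is radial. The test function $f(i)=\max\{1-|i|/R,0\}$ gives $1/\gamma_k\le Cw_k/R$. Conversely, take a radial $f$ with $f(o)=1$. If $f\ge1/2$ on the ball of radius $R$, then $\langle f,f\rangle\ge Rw_k/24$. Otherwise $\mathcal E(f)\ge\frac14(\sum_{r=1}^R1/n_r)^{-1}\ge w_k/(24R)$. Thus $\gamma_k\asymp4^k/w_k$.

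It follows that
\[\sum_{16^k\le n<16^{k+1}}\varepsilon_n(n+1)^{-1/2}Q^n(o,o)\le C\delta_k4^{-k}\gamma_{k+1}\le C\delta_k/w_k,\]
which is summable in $k$. On the other hand $\sum_{k\ge1}4^{-k}(1-16^{-k})^n\le C(n+1)^{-1/2}$, so
\[C\sum_n(n+1)^{-1/2}Q^n(o,o)\ge\sum_{k\ge1}4^{-k}\gamma_k=\infty.\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bartholdi and Woess(2005)]{BW}
L.~Bartholdi and W.~Woess. Spectral computations on lamplighter groups and Diestel--Leader graphs. \emph{J. Fourier Anal. Appl.} \textbf{11}, 175--202 (2005).

\bibitem[Benjamini and M\"uller(2012)]{BM}
I.~Benjamini and S.~M\"uller. On the trace of branching random walks. \emph{Groups Geom. Dyn.} \textbf{6}, 231--247 (2012).

\bibitem[Benjamini and Peres(1994)]{BP}
I.~Benjamini and Y.~Peres. Markov chains indexed by trees. \emph{Ann. Probab.} \textbf{22}, 219--243 (1994).

\bibitem[Bertacchi and Zucca(2008)]{BZ}
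D.~Bertacchi and F.~Zucca. Critical behaviors and critical values of branching random walks on multigraphs. \emph{J. Appl. Probab.} \textbf{45}, 481--497 (2008).

\bibitem[Biggins and Kyprianou(2004)]{BiK}
J.~D.~Biggins and A.~E.~Kyprianou. Measure change in multitype branching. \emph{Adv. in Appl. Probab.} \textbf{36}, 544--581 (2004).

\bibitem[Burton and Keane(1989)]{BK}
R.~M.~Burton and M.~Keane. Density and uniqueness in percolation. \emph{Comm. Math. Phys.} \textbf{121}, 501--505 (1989).

\bibitem[Candellero and Roberts(2015)]{CR}
E.~Candellero and M.~I.~Roberts. The number of ends of critical branching random walks. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{12}, 55--67 (2015). arXiv:1401.0429.

\bibitem[Fig\`a-Talamanca and Nebbia(1991)]{FN}
A.~Fig\`a-Talamanca and C.~Nebbia. \emph{Harmonic Analysis and Representation Theory for Groups Acting on Homogeneous Trees}. Cambridge University Press (1991).

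\bibitem[Gantert and M\"uller(2006)]{GM}
N.~Gantert and S.~M\"uller. The critical branching Markov chain is transient. \emph{Markov Process. Related Fields} \textbf{12}, 805--814 (2006).

\bibitem[Gilch and M\"uller(2014)]{GiM}
L.~A.~Gilch and S.~M\"uller. Ends of branching random walks on planar hyperbolic Cayley graphs. arXiv:1409.3443 (2014).

\bibitem[Hutchcroft(2020)]{H}
T.~Hutchcroft. Non-intersection of transient branching random walks. \emph{Probab. Theory Related Fields} \textbf{178}, 1--23 (2020). arXiv:1910.01018.

\bibitem[Woess(2000)]{W}
W.~Woess. \emph{Random Walks on Infinite Graphs and Groups}. Cambridge University Press (2000).

\end{thebibliography}

\end{document}
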